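\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}
\newcommand{\Zd}{\mathbb Z^d}
\newcommand{\eps}{\varepsilon}
\newcommand{\xx}{\langle x\rangle}
\newcommand{\intk}{\int_{[-\pi,\pi]^d}\frac{d^dk}{(2\pi)^d}\,}

\title{A short proof of Gaussian decay for nearest-neighbor\\
self-avoiding walk, percolation, lattice trees and animals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hara proved that the critical two-point function is asymptotic to a
multiple of $|x|^{2-d}$ for nearest-neighbor self-avoiding walk in
$d\ge5$, and for percolation, lattice trees and lattice animals in
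sufficiently high dimensions. We give a short proof, with error
$O(|x|^{-d+\eps})$, starting as he did from the convergence of the lace
expansion. By removing the long jumps of the lace-expansion kernel and
shifting a contour, we show that the two-point function decays
strictly faster than any bound on it that is fed into the diagrams,
until the Gaussian exponent is reached. The proof takes no derivatives
of Fourier transforms and estimates no weighted diagrams.
\end{abstract}

\section{Introduction}

\subsection{The models and results}

We study four models on the nearest-neighbor graph $\Zd$. A
\emph{self-avoiding walk} (SAW) is a path that visits no site twice. A
\emph{lattice animal} is a finite connected subgraph, and a
\emph{lattice tree} is an animal without cycles; LTLA stands for either
of these two models. Writing $|\omega|$ for the number of bonds of
$\omega$, define the \emph{two-point function}
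\begin{equation}
G_p(x)=\sum_\omega p^{|\omega|},
\end{equation}
where $\omega$ ranges over the self-avoiding walks from $0$ to $x$, or
over the trees or animals that contain $0$ and $x$. In
\emph{percolation}, bonds are occupied independently with probability
$p$, and $G_p(x)$ is the probability that an occupied path joins $0$ to
$x$. In each model the critical point is
$p_c=\sup\{p:\sum_xG_p(x)<\infty\}$.

\begin{theorem}\label{thm:main}
Consider self-avoiding walk in $d\ge5$, or percolation, lattice trees or
lattice animals with $d$ sufficiently large. For every $\eps>0$, as
$|x|\to\infty$,
\begin{equation}\label{eq:main}
G_{p_c}(x)=\frac{a_dA}{|x|^{d-2}}+O\Bigl(\frac1{|x|^{d-\eps}}\Bigr),
\qquad a_d=\frac{d\,\Gamma(d/2-1)}{2\pi^{d/2}},
\end{equation}
where $A>0$ is given in terms of the lace expansion by \eqref{eq:A}.
\end{theorem}

\begin{remark}
(i) The case $\eps=2-2/d$ is the main theorem of Hara
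\cite[Theorem~1.1]{Hara08}, with the same constant $A$. The error term
in \eqref{eq:main} was obtained by Liu and Slade \cite{LS23}.

(ii) The dimension enters only through the convergence of the lace
expansion, Proposition~\ref{prop:lace}, and the conditions
\begin{equation}\label{eq:dims}
d\ge5\ \text{(SAW)},\qquad d\ge11\ \text{(percolation)},\qquad
d\ge16\ \text{(LTLA)}.
\end{equation}
For percolation, the proof therefore applies in each $d\ge11$ in which
Proposition~\ref{prop:lace} holds. The explicit thresholds in the
literature, $d\ge19$ in \cite[Remark~1.2]{Hara08} and $d\ge11$ in
\cite{FH17}, rest on computer-assisted convergence estimates, which we
do not re-examine. For LTLA, the method of \cite{Hara08} needs $d\ge27$
in place of $d\ge16$.
\end{remark}

The lace expansion writes $G_{p_c}$ in terms of the Green function of a
signed kernel $J$ with finite second moment, and it gives an infrared
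bound in Fourier space. An infrared bound does not imply $|x|^{2-d}$
decay \cite[Example~1.6.2]{MS93}. One needs to know that $J$ decays
quickly, but the bounds on $J$ are in terms of $G_{p_c}$ itself. For
spread-out models a small parameter breaks this circle \cite{HHS03}. For
nearest-neighbor models, Hara used three components: a Gaussian lemma
for kernels with $J(x)=O(|x|^{-d-2})$; a pointwise bound on the
diagrams; and an induction on the moments of $J$, based on weighted
diagrams and fractional derivatives, which provides enough decay for the
first two to apply.

Liu and Slade \cite{LS23}, extending \cite{Slade22}, found a much
simpler proof of the Gaussian lemma. They subtract the Green function of
simple random walk and take $d-2$ or more weak derivatives in Fourier
space. For the decay of $J$ they rely on Hara's argument. Dickson and
Liu \cite{DL25} simplified the whole proof for percolation, by combining
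this strategy with an $L^p$ version of Hara's induction on moments. Other
extensions of the Gaussian lemma \cite{Liu24,LS26} also assume $L^p$
moments of $J$, of order $d-2$ or $d-1$. The recent method of
\cite{DMPS26} is of a different kind, and gives bounds of order
$|x|^{2-d+\eps}$ rather than an asymptotic formula.

Our proof does without the third component. Its main point is a Gaussian
lemma whose first part requires no decay of $J$ beyond the second
moment, and which returns a better exponent than the one put into the
pointwise diagrammatic bound. The estimate behind it also gives the
asymptotic formula, so the asymptotics for simple random walk are not
needed. We also shorten the proof of the pointwise bound, to one
application of the Cauchy--Schwarz inequality for SAW and one lemma on
ladders for the other three models.

Several ingredients are borrowed. The time integral of
Section~\ref{sec:gauss} appears in \cite{HHS03,Hara08}. Splitting it at
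an $x$-dependent time, extracting long lines from diagrams, using the
Cauchy--Schwarz inequality on diagrams, and passing information back and
forth between $G_{p_c}$ and $J$ are all in \cite{Hara08}. The pairing of
the H\"older and Hausdorff--Young inequalities follows
\cite{LS23,Liu24}. Truncation of jumps followed by an exponential tilt
is a classical device for positive kernels, used for the Fuk--Nagaev
inequality \cite{FN71} and for heat kernels of jump processes
\cite{BGK09}.

\begin{notation}
We write $|x|$ for the Euclidean norm, $\xx=|x|\vee1$,
$\delta(x)=I[x=0]$ and $D(x)=\frac1{2d}I[|x|=1]$, where $I$ is the
indicator function. The $n$-fold convolution of $f$ is $f^{*n}$, its
$\ell^q(\Zd)$ norm is $\|f\|_q$, and
$\hat f(k)=\sum_xf(x)e^{-ik\cdot x}$ for $k\in[-\pi,\pi]^d$. A function
is \emph{symmetric} if it is invariant under permutations and sign
changes of the coordinates. We write
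\[
f(x)\prec|x|^{-\alpha}\quad\text{if}\quad
f(x)=O(|x|^{-\alpha+\eps})\text{ as $|x|\to\infty$, for every }\eps>0.
\]
Constants $c$ may change from line to line. They may depend on $d$, on
the model or kernel, and on exponents, but not on $x,k,t,R,N$ or $p$. A
missing subscript $p$ means $p=p_c$.
\end{notation}

\subsection{Framework of the proof}

\subsubsection{The lace expansion}

The lace expansion \cite{BS85,HS90a,HS90b} defines nonnegative symmetric
functions $\Pi^{(N)}_p$ on $\Zd$. Put
$\Pi_p=\sum_{N\ge0}(-1)^N\Pi_p^{(N)}$ and
\begin{equation}\label{eq:gJ}
\begin{aligned}
g_p&=\delta,& J_p&=2dpD+\Pi_p&&\text{(SAW)},\\
g_p&=G_p(0)\delta+\Pi_p,\quad& J_p&=2dpD*g_p&&\text{(percolation, LTLA)}.
\end{aligned}
\end{equation}
With $\tilde G=2dp_cD*G$, define
\[
B=\sum_{x\ne0}G(x)^2,\qquad\Delta=\|G^{*3}\|_\infty,\qquad
\tilde\Delta=\|\tilde G*G^{*2}\|_\infty,\qquad
\tilde S=\|\tilde G*G^{*3}\|_\infty .
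\]
We take two things from the lace-expansion literature, as does
\cite{Hara08}. One is the standard bound on $\Pi_p^{(N)}$ by diagrams,
stated in Proposition~\ref{prop:diagrams}. The other is the following
convergence theorem of Hara and Slade; see \cite{HS92a,HS92b} for SAW,
\cite{HS90a} for percolation and \cite{HS90b} for LTLA.

\begin{prop}\label{prop:lace}
In the setting of Theorem~\ref{thm:main}, there are $c,c_0>0$ such that
for all $p<p_c$ sufficiently close to $p_c$,
\begin{equation}\label{eq:lace}
\hat G_p(k)=\frac{\hat g_p(k)}{1-\hat J_p(k)},\qquad
G_p(0)+\sum_x\xx^2|\Pi_p(x)|\le c,\qquad
1-\hat J_p(k)\ge c_0|k|^2 .
\end{equation}
Also $\hat J_p(0)\to1$ as $p\uparrow p_c$, and
\begin{equation}\label{eq:small}
B(1+B)<1\ \text{\rm(SAW)},\qquad
2\Delta\tilde\Delta<1\ \text{\rm(percolation)},\qquad
2\tilde S<1\ \text{\rm(LTLA)}.
\end{equation}
\end{prop}

The bounds behind \eqref{eq:small} are proved uniformly in $p<p_c$. They
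hold at $p_c$ because $G_p(x)\uparrow G(x)$; indeed $G_p(x)$ is a
supremum of increasing polynomials in $p$. For SAW the bound is
$B\le0.493$. For percolation ($n=3$) and LTLA ($n=4$) the bounds say
that, as $d\to\infty$, $2dp_c$ and $G(0)$ stay bounded and
$\|G^{*n}-G(0)^n\delta\|_\infty\to0$. Hence
$2dp_c\|D*G^{*n}\|_\infty\to0$, which gives \eqref{eq:small}.

By \eqref{eq:lace}, $|\hat G_p(k)|\le c|k|^{-2}$. Fourier inversion and
monotone convergence then give
\begin{equation}\label{eq:polygon}
\|G^{*n}\|_\infty<\infty\qquad(2n<d).
\end{equation}
A routine limit, carried out in the Appendix, gives at $p=p_c$
\begin{equation}\label{eq:hyp}
\sum_x\xx^2\bigl(|J(x)|+|g(x)|\bigr)<\infty,\qquad\hat J(0)=1,\qquad
1-\hat J(k)\ge c_0|k|^2,
\end{equation}
and shows that $G^{*m}=H_m$ for $2m<d$, where
\begin{equation}\label{eq:H}
H_m(x)=\intk e^{ik\cdot x}\Bigl(\frac{\hat g(k)}{1-\hat J(k)}\Bigr)^m .
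\end{equation}

\subsubsection{Gaussian lemma}

The next theorem does not refer to any model. It is proved in
Section~\ref{sec:gauss}. The case $m=2$ is needed only for LTLA.

\begin{theorem}\label{thm:gauss}
Let $d\ge5$. Let $J$ and $g$ be real symmetric functions that satisfy
\eqref{eq:hyp}, and suppose that $|J(x)|+|g(x)|\prec|x|^{-\beta}$ for
some $\beta\ge0$.

{\rm(i)} Let $m\in\{1,2\}$ with $d>2m+2$, and put
$\theta=\frac12\vee\frac{2m+2}d$. Then
\begin{equation}\label{eq:gauss1}
H_m(x)\prec|x|^{-s},\qquad
s=(d-2m)\wedge\bigl(2\theta+(1-\theta)\beta\bigr).
\end{equation}

{\rm(ii)} If $\beta\ge(d+4)\vee\frac{3d}2$, then
\begin{equation}\label{eq:A}
H_1(x)-\frac{a_dA}{|x|^{d-2}}\prec|x|^{-d},\qquad
A=\frac{\sum_yg(y)}{\sum_y|y|^2J(y)},
\end{equation}
and the denominator of $A$ is positive.
\end{theorem}

\subsubsection{From the two-point function to the kernel}

From now on set
\begin{equation}\label{eq:mnu}
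(m,\nu)=(1,3)\ \text{for SAW},\qquad(1,2)\ \text{for percolation},\qquad
(2,2)\ \text{for LTLA}.
\end{equation}
The following variant of \cite[Lemma~1.7]{Hara08} is proved in
Section~\ref{sec:diagrams}.

\begin{lemma}\label{lem:Pi}
Let $\alpha\ge0$. If $G^{*m}(x)\le c\xx^{-\alpha}$ for all $x$, then
$\sum_N\Pi^{(N)}(x)\le c\xx^{-\nu\alpha}$ for all $x$.
\end{lemma}

\subsubsection{Proof of Theorem~\ref{thm:main}, assuming
Theorem~\ref{thm:gauss} and Lemma~\ref{lem:Pi}}

The function $G^{*m}$ is bounded, so there is a largest
$\alpha\in[0,d-2m]$ such that $G^{*m}(x)\prec|x|^{-\alpha}$. By
Lemma~\ref{lem:Pi} and \eqref{eq:gJ}, Theorem~\ref{thm:gauss} applies
with $\beta=\nu\alpha$. Part (i) and the maximality of $\alpha$ give
\begin{equation}\label{eq:boot}
\alpha\ge(d-2m)\wedge\bigl(2\theta+(1-\theta)\nu\alpha\bigr).
\end{equation}
The second term on the right is strictly larger than $\alpha$:
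\begin{itemize}
\item for percolation and LTLA, $\theta=\frac12$ and it equals
$1+\alpha$;
\item for SAW in $d\ge6$, $\frac12\le\theta\le\frac23$ and it is at
least $1+\alpha$;
\item for SAW in $d=5$, it equals $(8+3\alpha)/5$, while $\alpha\le3$.
\end{itemize}
Therefore $\alpha=d-2m$. Thus $\beta$ is $3d-6$ for SAW, $2d-4$ for
percolation and $2d-8$ for LTLA. By \eqref{eq:dims},
$\beta\ge(d+4)\vee\frac{3d}2$ in each case, and part (ii) gives
\eqref{eq:main}. Finally $A>0$, because \eqref{eq:gJ} and $\hat J(0)=1$
show that $\hat g(0)$ is $1$ or $(2dp_c)^{-1}$. \qed

\section{Proof of the Gaussian lemma, Theorem~\ref{thm:gauss}}
\label{sec:gauss}

\subsection{Overview}

Throughout this section $J$ and $g$ are real and symmetric and satisfy
\eqref{eq:hyp}, and $m$ and $\theta$ are as in part (i) of the theorem.
Since $u^{-m}=\int_0^\infty t^{m-1}e^{-tu}\,dt$ for $u>0$ and $m=1,2$,
Fubini's theorem gives
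\begin{equation}\label{eq:time}
H_m(x)=\int_0^\infty t^{m-1}I_t(x)\,dt,\qquad
I_t(x)=\intk e^{ik\cdot x}\,\hat g(k)^m e^{-t(1-\hat J(k))}.
\end{equation}
We split the time integral at $t=R^2$, where $R$ is slightly smaller
than $|x|$. Define
\[
\kappa=\frac1{2d}\sum_y|y|^2J(y),\qquad
\varphi_t(x)=\int_{\mathbb R^d}\frac{d^dk}{(2\pi)^d}\,
e^{ik\cdot x-t\kappa|k|^2}
=\frac{e^{-|x|^2/(4\kappa t)}}{(4\pi\kappa t)^{d/2}} .
\]
By symmetry and the finite second moment,
$(1-\hat J(k))/|k|^2\to\kappa$ as $k\to0$, so $\kappa\ge c_0$. We
measure the long jumps by
\[
E_q(R)=\bigl\|(|J|+|g|)\,I[\,|\cdot|>R\,]\bigr\|_q ,
\qquad\text{and note that }E_1(R)\le cR^{-2}.
\]

\begin{lemma}\label{lem:large}
For all $t>0$ and all $x$, $|I_t(x)|\le ct^{-d/2}$. If $m=1$ and
$\sum_y|y|^{2+\rho}|J(y)|<\infty$ for some $\rho\in(0,2]$, then also
\begin{equation}\label{eq:large}
|I_t(x)-\hat g(0)\varphi_t(x)|\le ct^{-(d+\rho)/2}.
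\end{equation}
\end{lemma}

\begin{lemma}\label{lem:small}
Let $\theta<1/q<1$. For all $R\ge1$ and $x\ne0$,
\begin{equation}\label{eq:smallt}
\int_0^{R^2}t^{m-1}|I_t(x)|\,dt\le cE_q(R)+cR^{2m}e^{-|x|/R}.
\end{equation}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:gauss}, assuming the two lemmas]
Take $R=|x|^{1-\eps}$ with $\eps>0$ small. The last term of
\eqref{eq:smallt} then decays faster than any power of $|x|$.

(i) By Lemma~\ref{lem:large}, the times $t\ge R^2$ contribute
$O(R^{2m-d})$ to \eqref{eq:time}. For $t<R^2$ we use
Lemma~\ref{lem:small} and
\[
E_q(R)\le E_1(R)^{1/q}E_\infty(R)^{1-1/q}
\le cR^{-2/q-(1-1/q)(\beta-\eps)} .
\]
As $\eps$ and $1/q-\theta$ can be taken arbitrarily small,
\eqref{eq:gauss1} follows.

(ii) Now $m=1$, and the hypothesis reads $\beta\ge d+\theta d$. Summing
the pointwise bound gives
\[
E_q(R)\le cR^{-\beta+\eps+d/q}\le cR^{-d+\eps+d(1/q-\theta)} .
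\]
Since $\beta\ge d+4$, \eqref{eq:large} holds with $\rho=2-\eps$. The
times $t\ge R^2$ therefore contribute
$\hat g(0)\int_{R^2}^\infty\varphi_t(x)\,dt+O(R^{-d+\eps})$. For
$t\le R^2$ we have $\varphi_t(x)\le c|x|^{-d}e^{-|x|^2/(8\kappa R^2)}$,
so extending this integral down to $t=0$ costs less than any power of
$|x|$. Finally,
\[
\hat g(0)\int_0^\infty\varphi_t(x)\,dt
=\frac{\hat g(0)\,\Gamma(d/2-1)}{4\pi^{d/2}\kappa\,|x|^{d-2}}
=\frac{a_dA}{|x|^{d-2}} .
\]
Taking $\eps$ and $1/q-\theta$ arbitrarily small gives \eqref{eq:A}.
\end{proof}

\subsection{Contribution from $t\ge R^2$: Proof of Lemma~\ref{lem:large}}

The integrand of $I_t(x)$ is at most $ce^{-c_0t|k|^2}$ in absolute
value, which gives the first bound. For the second, symmetry and the
inequality $|1-\cos u-u^2/2|\le|u|^{2+\rho}$ give, on $[-\pi,\pi]^d$,
\[
\bigl|1-\hat J(k)-\kappa|k|^2\bigr|\le c|k|^{2+\rho},\qquad
|\hat g(k)-\hat g(0)|\le c|k|^2\le c|k|^\rho .
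\]
Since $|e^{-u}-e^{-v}|\le|u-v|e^{-(u\wedge v)}$, it follows that
\[
\bigl|\hat g(k)e^{-t(1-\hat J(k))}-\hat g(0)e^{-t\kappa|k|^2}\bigr|
\le c\bigl(|k|^\rho+t|k|^{2+\rho}\bigr)e^{-c_0t|k|^2}.
\]
Outside $[-\pi,\pi]^d$ this remains true if the first term on the left
is replaced by zero. Integration over $\mathbb R^d$ gives
\eqref{eq:large}. \qed

\subsection{Contribution from $t<R^2$: Proof of Lemma~\ref{lem:small}}

Let $J_R$ and $g_R$ equal $J$ and $g$ on $\{|y|\le R\}$ and vanish
elsewhere. Let $I_{t,R}$ be defined as $I_t$, with $J_R,g_R$ in place of
$J,g$.

\medskip\noindent\emph{Step 1. Removing the long jumps.}
We have $|\hat J-\hat J_R|\le E_1(R)\le cR^{-2}$. So for $t\le R^2$ the
quantity $t(\hat J_R-\hat J)$ is bounded, and
$|e^{t(\hat J_R-\hat J)}-1|\le ct|\hat J-\hat J_R|$. Consequently
\[
\bigl|\hat g^me^{-t(1-\hat J)}-\hat g_R^me^{-t(1-\hat J_R)}\bigr|
\le c\bigl(|\hat g-\hat g_R|+t|\hat J-\hat J_R|\bigr)e^{-c_0t|k|^2}.
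\]
Multiply by $t^{m-1}$ and integrate over $t$ first. As $|k|$ is bounded,
this gives
\begin{equation}\label{eq:step1}
\int_0^{R^2}t^{m-1}|I_t(x)-I_{t,R}(x)|\,dt
\le c\intk\frac{|\hat g-\hat g_R|+|\hat J-\hat J_R|}{|k|^{2m+2}}
\le cE_q(R).
\end{equation}
The last step is H\"older's inequality. Indeed, $1/q>\theta$ means that
$|k|^{-2m-2}\in L^q$ and that $q<2$, and the Hausdorff--Young inequality
bounds the $L^{q/(q-1)}$ norm of the numerator by $2E_q(R)$.

\medskip\noindent\emph{Step 2. Shifting the contour.}
The integrand of $I_{t,R}(x)$ is entire and periodic in $k$. We may
therefore replace $k$ by $k+i\eta$, where $\eta=x/(R|x|)$. The factor
$e^{ik\cdot x}$ then has modulus $e^{-|x|/R}$. For $|y|\le R$ we have
$|\eta\cdot y|\le1$, and so $0\le\cosh(\eta\cdot y)-1\le|y|^2/R^2$.
Hence $|\hat g_R(k+i\eta)|\le e\|g\|_1$ and, because $J_R$ is even,
\[
\operatorname{Re}\hat J_R(k+i\eta)
=\sum_yJ_R(y)\cos(k\cdot y)\cosh(\eta\cdot y)
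\le\hat J_R(k)+cR^{-2}\le1+cR^{-2}.
\]
Thus $|I_{t,R}(x)|\le ce^{-|x|/R}$ for $t\le R^2$. Together with
\eqref{eq:step1}, this proves \eqref{eq:smallt}. \qed

\section{Diagrammatic estimates}\label{sec:diagrams}

\subsection{The diagrams}

A \emph{ladder} with \emph{cells} $(U_1,V_1),\dots,(U_n,V_n)$ is the
function
\begin{equation}\label{eq:ladder}
L(x)=\sum\ \prod_{l=1}^nU_l(u_l-u_{l-1})V_l(v_l-v_{l-1})
\prod_{l=1}^{n-1}G(u_l-v_l).
\end{equation}
Here $u_0=v_0=0$ and $u_n=v_n=x$, and the other vertices are summed over
$\Zd$. The nonnegative functions $U_l$ and $V_l$ are the upper and lower
\emph{rails}, and $G(u_l-v_l)$ is the $l$th \emph{rung}. To \emph{put a
triangle at} $u_l$ is to replace the two rails that meet there by
\begin{equation}\label{eq:triangle}
\sum_{y,z}G(y)G(z)G(y+z)\,U_l(u_l-u_{l-1}-y)\,U_{l+1}(u_{l+1}-u_l-z),
\end{equation}
and similarly at $v_l$. The factor $G(y+z)$ is the \emph{base} of the
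triangle. See Figure~\ref{fig}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.9]
\draw (0,0)--(1,.6)--(2,.6)
      (3,.6)--(7,.6)--(8,0)--(7,-.6)--(6,-.6)
      (5,-.6)--(1,-.6)--(0,0);
\foreach \s in {1,...,7} \draw (\s,.6)--(\s,-.6);
\draw[dotted] (2,.6)--(3,.6) (5,-.6)--(6,-.6);
\node[above] at (2.5,.6) {$U_i$}; \node[below] at (2.5,-.6) {$V_i$};
\node[above] at (5.5,.6) {$U_j$}; \node[below] at (5.5,-.6) {$V_j$};
\node[left] at (0,0) {$0$}; \node[right] at (8,0) {$x$};
\draw (10,.6)--(13,.6) (10,-.6)--(13,-.6)
      (11,.6)--(11.5,0)--(12,.6) (11.5,0)--(11.5,-.6);
\node[above] at (11.5,.6) {base};
\node[right] at (11.5,-.1) {$u_l$}; \node[below] at (11.5,-.6) {$v_l$};
\end{tikzpicture}
\caption{Left: a ladder with the rails $U_i$ and $V_j$ erased. Right: a
triangle at $u_l$.}\label{fig}
\end{figure}

The following bounds are standard, and involve no assumption on the
decay of $G$. For (a) see \cite{BS85} and \cite[Chapter~5]{MS93}. For
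(b) see \cite[Section~4]{HHS03}; these diagrams are also drawn in
\cite{LS24}. For (c), which goes back to \cite{HS90a}, see
\cite[Section~4]{BCHSS05} or \cite[Chapter~7]{HH17}. We have used
$G_p\le G$ to put every line at $p_c$.

\begin{prop}\label{prop:diagrams}
Let $p\le p_c$.

{\rm(a)} For SAW, $\Pi_p^{(0)}=0$ and
$\Pi_p^{(1)}\le\tilde G(0)\delta$. For $N\ge2$, with $G'=G-\delta$,
$x_0=x_1=0$ and $x_N=x_{N+1}=x$,
\begin{equation}\label{eq:saw}
\Pi_p^{(N)}(x)\le\sum_{x_2,\dots,x_{N-1}}\
\prod_{l=1}^{N-1}G'(x_{l+1}-x_l)\prod_{l=1}^NG(x_{l+1}-x_{l-1}).
\end{equation}

{\rm(b)} For LTLA, $\Pi_p^{(0)}(x)\le G(x)^2$. For $N\ge1$,
$\Pi_p^{(N)}$ is at most the sum of the $2^N$ ladders with $N$ cells,
each equal to $(\tilde G,G*G)$ or $(G*G,\tilde G)$. For animals, these
$N$ cells are preceded by one cell $(G,G)$.

{\rm(c)} For percolation, $\Pi_p^{(0)}(x)\le G(x)^2$. For $N\ge1$, start
from the ladder with cells
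\[
(G,G),\ \underbrace{(\tilde G,G),\ (G,\tilde G),\ (\tilde G,G),\ \dots}
_{N\text{ alternating cells}},\ (G,G).
\]
At each of the $N-1$ rungs between two alternating cells, either insert
a cell $(G,G)$, thereby doubling the rung, or put a triangle at the end
of the rung from which the next $\tilde G$ starts. Then $\Pi_p^{(N)}$ is
at most the sum of the resulting $2^{N-1}$ diagrams.
\end{prop}

We will use repeatedly that, if $n$ displacements add up to $x$, then
one of them has length at least $|x|/n$.

\subsection{Proof of Lemma~\ref{lem:Pi} for self-avoiding walk}

Let $N\ge2$, and apply the Cauchy--Schwarz inequality to the two
products in \eqref{eq:saw}. The first product is a path from $0$ to $x$
through all the vertices. The second consists of two paths from $0$ to
$x$, through the even and the odd vertices respectively. Hence
\[
\Pi^{(N)}(x)^2\le({G'}^2)^{*(N-1)}(x)\;(G^2)^{*\lceil N/2\rceil}(x)\;
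(G^2)^{*\lfloor N/2\rfloor}(x).
\]
For $f\ge0$, singling out a longest step gives
$f^{*n}(x)\le n\|f\|_1^{n-1}\sup_{|y|\ge|x|/n}f(y)$. Since
$\|{G'}^2\|_1=B$ and $\|G^2\|_1=1+B$, we obtain
\[
\Pi^{(N)}(x)^2\le cN^{3+6\alpha}\bigl(B(1+B)\bigr)^{N-2}\xx^{-6\alpha}.
\]
Take square roots and sum over $N$, using \eqref{eq:small}. \qed

\subsection{Ladders with two rails erased}

Call a translate of $G$ or $\tilde G$ a \emph{line}. A rail is
\emph{single} if it is a line, and \emph{double} if it is a convolution
of two lines. To \emph{erase} a factor is to replace it by $1$. For
$d\ge11$, \eqref{eq:polygon} shows that any convolution of at most five
lines is bounded. Its supremum is one of finitely many positive numbers,
so a bounded number of such suprema can be inserted in a product, or
removed from it, at the cost of a constant.

\begin{lemma}\label{lem:ladder}
Let $d\ge11$ and $1\le i\le j\le n$. Consider a ladder whose rails are
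single or double. If $j>i+1$, assume that $U_{i+1}$ and $V_{i+1}$ are
not both double. Let $L_{ij}$ be the ladder with $U_i$ and $V_j$ erased.
Then
\[
\sup_xL_{ij}(x)\le c\prod_{l=1}^n\tau_l,\qquad
\tau_l=\|U_l*V_l*G\|_\infty,
\]
with $c$ independent of the ladder and of $i,j$.
\end{lemma}

\begin{proof}
Take the two rails of cell $l$ together with the rung at one of its
ends, and sum over the two endpoints of that rung. The result is at most
$\tau_l$, wherever the other ends of the rails are. (Orientation does
not matter, because the reflection of a rail is a translate of it.) We
call this \emph{peeling} cell $l$.

If $i<j$, first sum over $u_l,v_l$ for $i\le l<j$. The factors that
contain these vertices yield
\[
M=(V_i*K*U_j)(u_j-v_{i-1}),
\]
where $K(y)$ is the part of the ladder from rung $i$ to rung $j-1$
inclusive, summed subject to $v_i=0$ and $u_{j-1}=y$. If $j=i+1$, then
$K=G$ and $M\le c$. If $j>i+1$, we bound $\|K\|_1$ by peeling cells
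$j-1,\dots,i+2$ in this order, which leaves the loop around cell $i+1$.
Thus
\[
M\le\|V_i*U_j\|_\infty\|K\|_1
\le\|V_i*U_j\|_\infty\,\|G*U_{i+1}*G*V_{i+1}\|_\infty
\prod_{l=i+2}^{j-1}\tau_l
\le c\prod_{l=i+2}^{j-1}\tau_l ,
\]
since neither convolution has more than five lines.

What remains, also when $i=j$, is one piece attached to $0$ and another
attached to $x$. Peel cells $i-1,\dots,1$ from the first and cells
$j+1,\dots,n$ from the second. We have now collected every $\tau_l$,
except possibly those with $l\in\{i,i+1,j\}$, and these cost a constant.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:Pi} for lattice trees and animals}

Since $G(0)\ge1$, we have $G\le G*G$. So each of $G$, $\tilde G$ and
$G*G$ is at most $c\xx^{-\alpha}$, which settles $N=0$. Let $N\ge1$. In
each term of a ladder, some upper rail $U_i$ and some lower rail $V_j$
have displacement at least $|x|/(N+1)$. There are at most $(N+1)^2$
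choices of $(i,j)$. For each choice, bound these two rails by
$cN^\alpha\xx^{-\alpha}$ and erase them. Every cell has a single rail,
so Lemma~\ref{lem:ladder} applies, after an exchange of the two sides if
$i>j$. Apart from the extra cell for animals, $\tau_l=\tilde S$. Hence
\[
\Pi^{(N)}(x)\le cN^{2+2\alpha}(2\tilde S)^N\xx^{-2\alpha},
\]
which is summable in $N$ by \eqref{eq:small}. \qed

\subsection{Proof of Lemma~\ref{lem:Pi} for percolation}

Again $N=0$ is immediate. Fix $N\ge1$ and a diagram with $r$ inserted
cells and $N-1-r$ triangles. On each side, the rails and bases form a
path from $0$ to $x$ with at most $2N+1$ factors. As above, we bound one
long factor on each side and erase it. This produces at most $(2N+1)^2$
terms, each with a prefactor $cN^{2\alpha}\xx^{-2\alpha}$. We reduce
each term to Lemma~\ref{lem:ladder}.

In every triangle whose base was not erased, fix $y$ and $z$ in
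\eqref{eq:triangle}. This only translates two rails. The sum over $y,z$
is done last, and gives a factor $G^{*3}(0)\le\Delta$.

If the erased upper factor is the base of a triangle at $u_l$, sum over
its $y$ and $z$ at once. This removes the triangle and turns $U_l$ and
$U_{l+1}$ into double rails. Then bound $U_{l+1}$ by its supremum and
erase it. Treat the lower side in the same way.

We now have a ladder with exactly one upper rail $U_i$ and one lower
rail $V_j$ erased. On each side, all rails to the right of the erased
one are single. Exchanging the sides if necessary, we may assume
$i\le j$, and Lemma~\ref{lem:ladder} applies. We have
$\tau_l=\tilde\Delta$ for the $N$ alternating cells and $\tau_l=\Delta$
for the other $r+2$ cells, except for at most four cells with a double
rail. Including the triangles, the total is at most
$c\tilde\Delta^N\Delta^{r+2}\Delta^{N-1-r}$. Summing over the diagrams
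gives
\[
\Pi^{(N)}(x)\le cN^{2+2\alpha}(2\Delta\tilde\Delta)^N\xx^{-2\alpha},
\]
which is summable in $N$ by \eqref{eq:small}. \qed

\appendix
\section{Passage to $p=p_c$}

We deduce \eqref{eq:hyp} and $G^{*m}=H_m$ from
Proposition~\ref{prop:lace}; compare \cite[Appendix~A]{Hara08}. The
estimates of Section~\ref{sec:diagrams} rely only on \eqref{eq:small}
and \eqref{eq:polygon}. With $\alpha=0$, they show that the diagrams of
Proposition~\ref{prop:diagrams} have a finite sum over $N$.

We first check that $\Pi_p^{(N)}(x)\to\Pi^{(N)}_{p_c}(x)$ as
$p\uparrow p_c$. For SAW and LTLA, $\Pi_p^{(N)}(x)$ is a power series in
$p$ with nonnegative coefficients, so this is monotone convergence. For
percolation, by definition \cite{HS90a,HH17}, it is a sum over directed
bonds $e_1,\dots,e_N$ of terms $p^N\mathbb P_p(E)$. The event $E$
concerns $N+1$ independent configurations. It is determined by the
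cluster of $0$ in the first, and by the clusters of the heads of
$e_1,\dots,e_N$ in the others, with their occupied bonds. At $p_c$ these
clusters are almost surely finite. Otherwise the FKG inequality and the
uniqueness of the infinite cluster \cite{Grim99} would give $\inf G>0$,
contradicting \eqref{eq:polygon} with $n=2$. In the standard monotone
coupling, these clusters are therefore the same at $p$ as at $p_c$, once
$p<p_c$ is close enough to $p_c$. So each term converges. The proof of
Proposition~\ref{prop:diagrams}(c) bounds the terms one at a time, by
expressions in $G$ whose sum over $e_1,\dots,e_N$ is the stated bound.
Dominated convergence therefore applies to the sum over the bonds.

Dominated convergence in $N$ now gives $\Pi_p(x)\to\Pi(x)$ for each $x$.
By the uniform second moment in \eqref{eq:lace}, this convergence holds
in $\ell^1$, and $\sum_x\xx^2|\Pi(x)|<\infty$ by Fatou's lemma. Thus
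$\hat J_p\to\hat J$ and $\hat g_p\to\hat g$ uniformly, which proves
\eqref{eq:hyp}. Finally, let $p\uparrow p_c$ in
\[
G_p^{*m}(x)=\intk e^{ik\cdot x}\hat G_p(k)^m\qquad(2m<d).
\]
The left side increases to $G^{*m}(x)$. The right side tends to $H_m(x)$
by dominated convergence, since $|\hat G_p(k)|\le c|k|^{-2}$.

\end{document}
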